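# Sensitivity analysis of chaotic systems using a two-sided resolvent-based shadowing iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a frequency-domain iteration for the shadowing sensitivity of a time average, and prove that it converges at an optimal rate. The resolvent-based iteration of Kantarakias and Papadakis [6] has no convergence guarantee, and its dependence on the number $m$ of positive Lyapunov exponents was left open. Our iteration also factorises only the mean-flow resolvent, but it applies both the Jacobian and its transpose. After $k$ iterations its mean error, apart from sampling error, is at most a constant times the mean of $\Gamma\min(1,\Gamma/k)$, where $\Gamma$ measures the local loss of hyperbolicity. The constant does not depend on $m$, the state dimension, the trajectory length or the number of harmonics. Neither periodicity nor uniform hyperbolicity is needed. A finite moment of $\Gamma$ of order $\alpha\in(1,2]$ gives the rate $k^{1-\alpha}$, and a bounded $\Gamma$ gives geometric convergence. We prove matching lower bounds for both rates. We also prove that every deterministic matrix-free method that avoids the transpose, including the iteration of [6], needs worst-case work at least proportional to $m$.

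## 1. Introduction

Gradient-based design of an unsteady system requires derivatives of long-time averages with respect to parameters. In a chaotic system, the tangent and adjoint solutions grow exponentially and cannot supply them. Least-squares shadowing (LSS) [1] selects a tangent solution that does not grow, at the price of a boundary value problem in time.

The obstacle to large applications is the number $m$ of positive Lyapunov exponents. Non-intrusive shadowing [2] and the stabilised march [3] carry at least $m$ homogeneous solutions. Multiple shooting shadowing [4] can be preconditioned so that its observed convergence depends only weakly on the size of the problem [5].

Kantarakias and Papadakis [6] moved the problem to Fourier space by treating the trajectory as periodic. The cost of their direct solver does not involve $m$, but all harmonics are coupled in one large matrix. They therefore proposed resolvent-based shadowing (RbS), which inverts only the mean-flow resolvent and iterates on the fluctuations. They tested one iteration on the Kuramoto–Sivashinsky equation. They asked which properties of a system determine the number of iterations, and whether $m$ is among them.

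Existing convergence proofs concern exact solutions of the boundary value problem under uniform hyperbolicity [7–9]. Thakur and Nadarajah [9] bound the inverse of the LSS operator independently of the trajectory length. Their constant contains the norm of the Jacobian, which grows under mesh refinement. For the related problem of computing trajectories, Vargas et al. [10] prove local linear convergence of a shadowing relaxation, and give a heuristic bound on its rate that is independent of the trajectory length.

In the present paper we answer both questions of [6].

1. We give a resolvent-based iteration whose error is controlled by the *distribution* of a local hyperbolicity function $\Gamma$, and not by $m$. It converges whenever $\Gamma$ is integrable (Theorem 1).
2. Its convergence rates are optimal among deterministic methods with dimension-independent work (Theorem 2).
3. Without transposed products, the worst-case work grows at least linearly with $m$, even when the mean-flow resolvent is free (Theorem 3).

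To our knowledge, Theorem 1 is the first error bound for a shadowing solver after finitely many iterations that does not assume uniform hyperbolicity.

Several ingredients are known. The recursion is Brakhage's $\nu$-method with $\nu=1/2$ [11]. We also use the discounted resolvent [12], time-spectral collocation as in [13], a variant of the fringe technique [14], operator preconditioning [15] and adjoint shadowing [16]. The lower bounds adapt the resisting-oracle method [17] and arguments for a single transpose-free linear system [18, 19]. We embed these in a flow, control its hyperbolicity, and obtain a cost per unit time.

Like [6], we compute the shadowing sensitivity. It can differ from the full derivative of a physical average by an unstable contribution [20–22], which we do not treat.

Section 2 states the assumptions, and section 3 formulates the problem in Fourier space. Section 4 treats two dissipative equations. The iteration is analysed in section 5 and the lower bounds are proved in section 6. Section 7 concludes.

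## 2. Shadowing sensitivity without uniform hyperbolicity

Let $u(t)\in\mathbb R^N$, $t\in\mathbb R$, be a bounded trajectory of the smooth system $u'=f(u;s)$, and let $J(u)$ be the objective. Primes denote time derivatives. Along the trajectory put
$$A=\partial_uf,\qquad b=\partial_sf,\qquad g=\nabla J,\qquad \tilde J=J-\bar J,$$
where $\bar J$ is the mean of $J$. The shadowing direction $v$ and the time dilation $\eta$ satisfy
$$v'-Av-\eta f=b. \tag{1}$$
The shadowing sensitivity $S$ is the long-time average of $g\cdot v+\tilde J\eta$. An explicit dependence of $J$ on $s$ only adds the average of $\partial_sJ$.

Let $\Phi(t,\tau)$ be the propagator of $v'=Av$.

**Assumption H.** There is a $\Phi$-invariant splitting into a stable subspace, an unstable subspace and the line spanned by $f$, with projections $\Pi^-$, $\Pi^+$ and $f\ell^\top$. The Green function
$$G(t,\tau)=\begin{cases}\Phi(t,\tau)\Pi^-(\tau),&t>\tau,\\-\Phi(t,\tau)\Pi^+(\tau),&t<\tau,\end{cases}$$
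satisfies
$$\|G(t,\tau)\|\le\min\{\Gamma(t),\Gamma(\tau)\}\,\varpi(t-\tau),\qquad \varpi(t)=\tfrac\lambda2e^{-\lambda|t|}. \tag{2}$$
Here $0<\lambda\le1$, and $\Gamma\ge1$ is measurable with $\Gamma(t)\le3\Gamma(\tau)$ for $|t-\tau|\le1$.

Uniform hyperbolicity corresponds to bounded $\Gamma$. More generally, take a compactly supported ergodic measure whose only zero exponent is the simple one along $f\neq0$. For small $\lambda$, Pesin theory [23] gives a finite measurable function $\Gamma_*\ge1$ such that, on almost every trajectory,
$$\|G(t,\tau)\|\le\Gamma_*(u(\tau))e^{-2\lambda|t-\tau|},\qquad \Gamma_*(u(\tau))\le e^{\lambda|t-\tau|}\Gamma_*(u(t)).$$
Then H holds with $\Gamma=2\Gamma_*/\lambda$. This function is large near tangencies of the stable and unstable subspaces.

Equation (1) is solved by
$$v^\infty(t)=\int_{\mathbb R}G(t,\tau)b(\tau)\,d\tau,\qquad \eta^\infty=-\ell\cdot b .$$
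Adding $(\phi f,\phi')$ to a solution changes the integrand of $S$ by the total derivative $(\phi\tilde J)'$. The normalisation $v\perp f$ of [6] therefore gives the same $S$.

Fix a constant matrix $\bar A$, normally the mean Jacobian, and a real shift $\gamma$. Define
$$C(t)=\gamma I+A(t)-\bar A,\qquad |v|_1^2=v\cdot(\gamma I-\bar A)v .$$

**Assumption A.** For some $a\ge1$ and some integer $p\ge1$:

- **(A1)** $|v|^2\le|v|_1^2$ for all $v$.
- **(A2)** $|Mv|\le a|v|_1$ when $M$ is $\bar A-\bar A^\top$, $C^{(j)}(t)$ or $C^{(j)}(t)^\top$, for $0\le j\le p$.
- **(A3)** $|f|\ge1/a$, and $f$, $A^\top f$, $b$, $g$, $\tilde J$ and their first $p+1$ time derivatives are bounded by $a$.

No bound on $\|A\|$ is imposed, so stiff systems are allowed. Below, $c$ denotes constants that depend only on $a$, $p$ and the window shape chosen in the next section.

## 3. Formulation of the windowed problem in Fourier space

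Sample $[0,T)$ at $n=2q+1$ nodes $j\Delta$, with $\Delta=T/n\le1$. Write $\langle x\rangle$ for the average over the nodes and $\langle x,y\rangle=\langle x\cdot y\rangle$. Write $(x,y)=T^{-1}\int_0^Tx\cdot y\,dt$. In either setting, $\|x\|$ and $\|x\|_1$ are the root-mean-square values of $|x|$ and $|x|_1$. A grid function and its trigonometric interpolant have the same norms.

Let $D$ be the Fourier differentiation matrix. It is real and skew, with $\|D\|\le\pi/\Delta$. Define
$$R=(D+\gamma I-\bar A)^{-1}.$$
On the harmonic of frequency $\omega$, this is the discounted resolvent $((i\omega+\gamma)I-\bar A)^{-1}$.

A chaotic trajectory does not close, so we use a window and a fringe. Fix a nonzero $\chi_0\in C_c^\infty(0,1)$. Let $\chi(t)$ be $\chi_0(t/T)$, scaled so that $\langle\chi^2\rangle=1$. Let $\psi$ equal $1$ within distance $2$ of the ends of $[0,T]$, and $0$ elsewhere. We take $T\ge T_0(\chi_0)$, so that $\chi\psi=0$ and the scale factor is bounded.

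We replace (1) by $Dv-Av-\eta f-\psi\zeta=\chi b$, where $\zeta$ is a free forcing in the fringe. With $v=Rz$, this becomes
$$KX=\chi b,\qquad X=(z,\eta,\zeta),\qquad KX=z-CRz-\eta f-\psi\zeta . \tag{3}$$
The adjoint and the normal operator are
$$K^*y=\big(y-R^*C^\top y,\,-f\cdot y,\,-\psi y\big),\qquad KK^*=(I-CR)(I-CR)^*+ff^\top+\psi .$$
The sensitivity assigned to $X$ is
$$\langle\Xi,X\rangle=\langle\chi g,Rz\rangle+\langle\chi\tilde J,\eta\rangle,\qquad \Xi=(R^*\chi g,\ \chi\tilde J,\ 0). \tag{4}$$

### 3.1. Energy and approximation estimates

**Lemma 1.** Let $z=(D+\gamma I-\bar A)v$. Then
$$\|v\|_1^2\le\|v\|\,\|z\|,\qquad \|v\|\le\|v\|_1\le\|z\|,\qquad \|Dv\|\le(1+a)\|z\|,$$
$$\|z\|\le2\|(D-A)v\|+a^2\|v\|.$$
The same holds for periodic $H^1$ functions with $D=d/dt$. It also holds with $D,\bar A,A$ replaced by $-D,\bar A^\top,A^\top$.

*Proof.* Skewness gives $\langle v,z\rangle=\|v\|_1^2$, which with (A1) proves the first two statements. For a constant symmetric matrix $M$ we have $\langle Dv,Mv\rangle=0$. Hence
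$$\|Dv\|^2=\langle Dv,z\rangle+\tfrac12\langle Dv,(\bar A-\bar A^\top)v\rangle,$$
and (A2) gives the third. Finally, $z=(D-A)v+Cv$, and
$$\|Cv\|\le a(\|v\|\|z\|)^{1/2}\le\tfrac12\|z\|+\tfrac12a^2\|v\|.\qquad\square$$

In particular $\|R\|\le1$, $\|CR\|\le a$ and
$$\|K\|\le\Lambda:=\sqrt2\,(1+a).$$

**Lemma 2.** Suppose $v'-Av=r$ or $-v'-A^\top v=r$ on $I=(t-2,t+2)$. If $\sup_I|v|+\|r\|_{H^p(I)}\le Q$, then $\|v\|_{H^{p+1}(t-1,t+1)}\le cQ$.

*Proof.* Consider the first equation; the second is treated in the same way. Take a cut-off $\phi\in C_c^\infty(I)$ of fixed shape, equal to $1$ on $[t-1,t+1]$. Put $V_i=\phi^{(i)}v$ for $i\ge0$. Then
$$\Big(\frac d{dt}-A\Big)V_i^{(j)}=(\phi^{(i)}r)^{(j)}+V_{i+1}^{(j)}+\sum_{l=1}^j\binom jlC^{(l)}V_i^{(j-l)}.$$
We claim that $\|V_i^{(j)}\|_1+\|V_i^{(j+1)}\|\le c_{ij}Q$ for all $i$ and all $j\le p$. Both $V_i^{(j)}$ and the right-hand side are $O(Q)$ in $L^2(I)$. For $j=0$ this is the hypothesis, and for $j>0$ it follows from (A2) and the claim for smaller $j$. Lemma 1 on $I$ then proves the claim for $j$. $\square$

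**Lemma 3.** If $V$ is a $T$-periodic $H^{p+1}$ function, the grid norm of $V'-DV$ is at most $c\Delta^p$ times the continuous norm of $V^{(p+1)}$.

*Proof.* For $|l|\le q$, the $l$-th discrete Fourier coefficient of $V'-DV$ is
$$\sum_{j\ne0}\frac{2\pi ij}{\Delta}\,\hat V_{l+jn}.$$
The frequency $\omega_{l+jn}=2\pi(l+jn)/T$ has modulus at least $\pi|j|/\Delta$. Each term is therefore at most $2(\Delta/(\pi|j|))^p|\omega_{l+jn}|^{p+1}|\hat V_{l+jn}|$. Apply the Cauchy–Schwarz inequality in $j$ and sum the squares over $l$. $\square$

### 3.2. Singular values in the uniformly hyperbolic case

**Lemma 4.** There is a constant $c_0\ge1$, depending only on $a$, with the following property. If $\Gamma\le\Gamma_0$ and $\Delta\le(c_0\Gamma_0)^{-2}$, then $\|y\|\le c_0\Gamma_0\|K^*y\|$ for every grid function $y$.

*Proof.* Put $\varepsilon=\|K^*y\|$ and $Y=R^*C^\top y$. Then $\|y-Y\|\le\varepsilon$, and so $\|K^*Y\|\le c\varepsilon$. For any grid function $z$, Lemma 1 gives
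$$\|DRz\|_1^2\le\|DRz\|\,\|Dz\|\le c\Delta^{-1}\|z\|^2 . \tag{5}$$
Thus $\|CRD\|\le c\Delta^{-1/2}$. Taking adjoints, and identifying $Y$ with its interpolant, we obtain
$$\|Y\|\le a\|y\|,\qquad \|Y'\|\le c\Delta^{-1/2}\|y\|. \tag{6}$$

Now solve (1) on $(0,T)$ with forcing $Y$, by setting $v=\int_0^TG(\cdot,\tau)Y(\tau)\,d\tau$ and $\eta=-\ell\cdot Y$. By (2), $\|\Pi^\pm\|\le\Gamma/2$, so $|\ell|\le2a\Gamma$. Young's inequality gives $\|v\|+\|\eta\|\le c\Gamma_0\|Y\|$.

Let $h=\min(1,t,T-t)$, and define
$$V=hv,\qquad Z=V'+(\gamma I-\bar A)V,\qquad \zeta=(1-h)Y-h'v .$$
The function $V$ is periodic, and $Y=Z-CV-h\eta f+\zeta$. By Lemma 1, $\|Z\|+\|\eta\|+\|\zeta\|\le c\Gamma_0\|Y\|$. Also
$$\|Y\|^2=(Y,Z-CV)-(f\cdot Y,h\eta)+(Y,\zeta). \tag{7}$$

Let $U$ and $z$ be the truncations of $V$ and $Z$ to the harmonics $|l|\le q$. Then $U=Rz$ and $(Y,Z)=\langle Y,z\rangle$. Lemma 1 gives
$$\|V-U\|_1^2\le\|V-U\|\,\|Z\|\le\frac\Delta\pi\|V'\|\,\|Z\|\le c\Delta\|Z\|^2 .$$
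The error bound for the rectangle rule, together with (5) and (6), gives
$$|(Y,CU)-\langle Y,CU\rangle|\le\frac\Delta T\int_0^T|(Y\cdot CU)'|\,dt\le c\Delta^{1/2}\|y\|\,\|Z\|.$$
Moreover $|\langle Y,z-CRz\rangle|\le\|K^*Y\|\|z\|$. The first term of (7) is therefore at most $c(\varepsilon+\Delta^{1/2}\|y\|)\|Z\|$.

Replacing a function by the step function through its nodal values changes it in norm by at most $\Delta$ times the norm of its derivative. Hence the continuous norms of $f\cdot Y$, and of $Y$ restricted to the support of $\zeta$, are at most $c(\varepsilon+\Delta^{1/2}\|y\|)$. Equation (7) now yields
$$\|y\|\le\varepsilon+\|Y\|\le\varepsilon+c\Gamma_0(\varepsilon+\Delta^{1/2}\|y\|).$$
For large $c_0$, the last term is absorbed by the left-hand side. $\square$

## 4. Application to the Kuramoto–Sivashinsky and Navier–Stokes equations

We check that (A1) and (A2) hold uniformly in the spatial resolution. We use conforming Galerkin spaces with the root-mean-square norm, and write $\mathcal P$ for the orthogonal projection onto them.

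For the equation $u_t=-(u+s)u_x-u_{xx}-u_{xxxx}$ with clamped ends, as in [6], take $\gamma=2+\frac12\sup|\bar u_x|$. Integration by parts gives $2|v_x|^2\le|v|^2+|v_{xx}|^2$, and so
$$|v|_1^2\ge2|v|^2-|v_x|^2+|v_{xx}|^2\ge|v|^2+|v_x|^2 .$$
The operators in (A2) are only of first order:
$$Cv=\gamma v-\mathcal P((u-\bar u)v)_x,\qquad (\bar A-\bar A^\top)v=-\mathcal P\big(2(\bar u+s)v_x+\bar u_xv\big).$$
Thus (A2) holds with a constant determined by $s$ and by pointwise bounds on $u$, $u_x$ and their time derivatives. The mesh size and the domain length do not enter otherwise.

For the incompressible Navier–Stokes equations, use divergence-free spaces with no-slip walls, and take $\gamma=1+\sup|\nabla\bar u|$. Then $|v|_1^2\ge|v|^2+\nu|\nabla v|^2$, where $\nu$ is the viscosity. The operators in (A2) are again of first order, and the constant is of order
$$\gamma+\max_{j\le p}\big(\sup|\partial_t^j\nabla u|+\nu^{-1/2}\sup|\partial_t^ju|\big).$$

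Condition (A3) concerns the regularity and speed of the reference solution. Both (A3) and H remain assumptions for these equations.

## 5. A two-sided resolvent-based iterative method

Starting from $y_{-1}=y_0=0$, compute
$$y_{k+1}=y_k+\frac{2k-1}{2k+3}(y_k-y_{k-1})+\frac{4(2k+1)}{(2k+3)\Lambda^2}\,(\chi b-KK^*y_k), \tag{8}$$
and return $S_k=\langle\Xi,K^*y_k\rangle$.

One iteration needs one product with $A$ and one with $A^\top$ at each node. It also needs four Fourier transforms in time and two solves per harmonic with the same LU factors. No Hill matrix or Lyapunov vector is formed.

We compare $S_k$ with the estimate that the exact shadowing direction would give on the same nodes,
$$S_T=\big\langle\chi^2(g\cdot v^\infty+\tilde J\eta^\infty)\big\rangle .$$
The proof below allows any constant $\bar J$, so the sample mean may be used in both $S_k$ and $S_T$.

**Theorem 1.** Let H and A hold, and put $\delta=1/T+\Delta^p$.

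(a) If $\delta\le1/k$, then
$$|S_k-S_T|\le c\,\langle F+\varpi*F\rangle,\qquad F=\Gamma\min(1,\Gamma/k).$$

(b) Suppose $\Gamma\le\Gamma_0$, $T\ge\Gamma_0$ and $\Delta\le(c_0\Gamma_0)^{-2}$. Restart (8) from the current iterate every $\lceil c_0\Lambda\Gamma_0\rceil$ steps. After $j$ cycles, the output differs from $S_T$ by at most $c\,\Gamma_0^2(2^{-j}+\delta)$.

Suppose $u(0)$ is drawn from an ergodic invariant measure and $\Gamma$ is a function of the state. Taking expectations in (a) gives
$$\mathbb E|S_k-S_T|\le c\,\mathbb E\big[\Gamma\min(1,\Gamma/k)\big]\le c\,\mathbb E[\Gamma^\alpha]\,k^{1-\alpha},\qquad1\le\alpha\le2. \tag{9}$$
If only $\mathbb E\Gamma<\infty$, the middle term still tends to zero by dominated convergence. In that case the integrand of $S_T$ is integrable, and the mean ergodic theorem gives $S_T\to S$ in $L^1$ as $T\to\infty$ and $\Delta\to0$. Hence $S_k\to S$ in $L^1$ as $k\to\infty$ with $\delta\le1/k$.

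The proof compares the iterate with tangent and adjoint solutions whose forcing is switched off where $\Gamma$ is large. The algorithm does not need to locate those times.

### 5.1. The residual polynomial

The residual of (8) is $\rho_k(KK^*)\chi b$, where
$$\rho_k(\sigma^2)=\frac{\sin(2k+1)\vartheta}{(2k+1)\sin\vartheta},\qquad\sigma=\Lambda\sin\vartheta .$$
This follows from $\sin(2k+3)\vartheta=2\cos2\vartheta\,\sin(2k+1)\vartheta-\sin(2k-1)\vartheta$. We also have $1-\rho_k=\frac4{2k+1}\sum_{i=1}^k\sin^2i\vartheta$, and $\sin^2i\vartheta\le i\sin\vartheta$. Thus, for $0<\sigma\le\Lambda$,
$$|\rho_k|\le1,\qquad \sigma|\rho_k|\le\frac\Lambda{2k+1},\qquad\frac{|1-\rho_k|}\sigma\le\frac{k+1}\Lambda. \tag{10}$$

Let $\rho=\rho_k$, or $\rho=\rho_k^j$ after $j$ cycles, and write $\rho(x)=1-xP(x)$. The computed solution is $X=K^*P(KK^*)\chi b$. For arbitrary $\tilde X$ and $W$, define
$$e_1=\chi b-K\tilde X,\qquad e_2=\Xi-K^*W .$$
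Then $X-\tilde X=-\rho(K^*K)\tilde X+K^*P(KK^*)e_1$. Pairing this with $\Xi=K^*W+e_2$ gives
$$|\langle\Xi,X-\tilde X\rangle|\le M_1\|W\|\|\tilde X\|+2\|W\|\|e_1\|+\|e_2\|\|\tilde X\|+M_2\|e_1\|\|e_2\|. \tag{11}$$
Here $M_1$ and $M_2$ are the maxima of $\sigma|\rho(\sigma^2)|$ and $|1-\rho(\sigma^2)|/\sigma$ over the nonzero singular values of $K$.

### 5.2. Truncated tangent and adjoint directions

Fix a level $M\ge1$, and put $Q=\min(\Gamma,M)$ and $\mathcal Q=\langle Q^2\rangle^{1/2}$. Let $\theta$ be the indicator of $\{\Gamma\le M\}$, convolved with a fixed smooth probability density supported in $[-1,1]$. By H, $\theta$ and its derivatives vanish where $\Gamma>3M$, and $\theta=1$ where $\Gamma\le M/3$. In particular,
$$0\le1-\theta\le3Q/M. \tag{12}$$

For the tangent problem, set
$$v(t)=\int G(t,\tau)\theta(\tau)b(\tau)\,d\tau,\qquad\eta=-\theta\,\ell\cdot b .$$
Then $v'-Av-\eta f=\theta b$, and (2) gives $|v|+|\eta|\le cQ$.

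For the adjoint problem, set $w_0=-\tilde Jf/|f|^2$ and $\tilde g=g+w_0'+A^\top w_0$. By (A3), $\tilde g$ and its first $p$ derivatives are bounded by $c$. Since $f'=Af$,
$$\tilde g\cdot f=J'+(w_0\cdot f)'=0 .$$
Hence $(\Pi^-+\Pi^+)^\top\tilde g=\tilde g$. Define
$$w(\tau)=w_0(\tau)+\int G(t,\tau)^\top\theta(t)\tilde g(t)\,dt .$$
Differentiating, and using $G(t,\tau)f(\tau)=0$ and (2), we find
$$g+w'+A^\top w=(1-\theta)\tilde g,\qquad \tilde J+f\cdot w=0,\qquad|w|\le cQ .$$

Invariance of the splitting gives $\ell'=-A^\top\ell$. By Lemma 2, the local $H^{p+1}$ norm of $\ell$ near $t$ is at most $c\Gamma(t)$. The support property of $\theta$ then bounds the local $H^p$ norm of $\eta$ by $cQ(t)$. A second application of Lemma 2 bounds the local $H^{p+1}$ norms of $v$ and $w$ by $cQ(t)$.

The functions $V=\chi v$ and $W=\chi w$ extend periodically. Since $Q$ varies by at most a factor $3$ per unit time, its continuous and grid norms are comparable. Summing the local bounds and applying Lemma 3, we obtain on the grid
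$$\|V'-DV\|+\|W'-DW\|\le c\Delta^p\mathcal Q .$$

Take $\tilde X=(R^{-1}V,\chi\eta,0)$. Using $I-R^*C^\top=R^*(-D-A^\top)$ and $\chi\psi=0$, we find
$$e_1=\chi(1-\theta)b-\chi'v+V'-DV,$$
$$e_2=\big(R^*[\chi(1-\theta)\tilde g+\chi'w+DW-W'],\ 0,\ 0\big).$$
Since $|\chi'|\le c/T$,
$$\|e_1\|+\|e_2\|\le c\big(\|1-\theta\|+\delta\mathcal Q\big),\qquad\|W\|+\|\tilde X\|\le c\mathcal Q. \tag{13}$$
The bound on $\tilde X$ uses the last inequality of Lemma 1, with $(D-A)V=\chi b+\chi\eta f-e_1$.

### 5.3. Proof of Theorem 1

(a) Take $M=k$. By (12) and (13), $\|e_1\|+\|e_2\|\le c\mathcal Q/k$. By (10), each term of (11) is at most $c\mathcal Q^2/k$, which is at most $c\langle F\rangle$. Next,
$$\langle\Xi,\tilde X\rangle=\big\langle\chi^2(g\cdot v+\tilde J\eta)\big\rangle .$$
By (12), $(1-\theta)\Gamma\le3F$. Hence $|\eta^\infty-\eta|\le cF$, and (2) gives $|v^\infty-v|\le c\,\varpi*F$. This proves (a).

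(b) Take $M=\Gamma_0$, so that $\theta=1$ and $\langle\Xi,\tilde X\rangle=S_T$. By Lemma 4 and (10), $|\rho_k|\le1/2$ at every nonzero singular value. Thus $M_1\le\Lambda2^{-j}$ and $M_2\le2c_0\Gamma_0$. Equations (11) and (13) bound the error by $c\Gamma_0^2(2^{-j}+\delta+\Gamma_0\delta^2)$. The hypotheses give $\Gamma_0\delta\le2$. $\square$

The proof of (a) also gives $|S_k|\le c\langle\min(\Gamma,k)\rangle$. A single near-tangency therefore cannot produce an arbitrarily large output, even if $\Gamma$ is not integrable.

## 6. Lower bounds on the cost of shadowing

A *product* is an evaluation of $A(t)x$ or $A(t)^\top x$, at a time $t$ and for a vector $x$ chosen by the method. A *round* is a batch of products chosen before any of their values is seen. The trajectory, the functions $f,b,g,J$ along it, the mean Jacobian and all other computation are free. In particular, the mean-flow resolvent is free. One iteration of (8) takes two rounds.

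In this section $p$ is fixed. All systems satisfy H and A with one value of $a$, and the positive constants $c,c_1,c_2$ depend only on $p$.

**Theorem 2.** Consider a deterministic method with $k\ge2$ rounds, whose number of products per round is bounded independently of $N$.

(a) For each $\alpha\in[1,2]$, its error in $S$ is at least $c_1k^{1-\alpha}$ on some system with $\mathbb E\Gamma^\alpha\le c_2$.

(b) For each $\beta\ge2$, its error is at least $c_1e^{-3k/\beta}$ on some system with $\Gamma\le c_2\beta$.

Thus the exponent in (9) is optimal. The count $O(\Gamma_0\log(\Gamma_0/\varepsilon))$ from Theorem 1(b) is of optimal order for small tolerances $\varepsilon\le1/\Gamma_0$.

**Theorem 3.** For every $m\ge2$ and $n_0\ge1$, there is a family of systems with exactly $m$ positive exponents, $\Gamma\le c_2$, and a reference orbit of period $T_*=14n_0$. On this family, the following holds for methods that use no transposed products.

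(a) A deterministic method that finds $S$ within $1/60$ needs more than $(m-1)T_*/28$ products in the worst case.

(b) A randomised method that finds $v^\infty$ at the times $0,14,\dots,T_*-14$, with root-mean-square error at most $1/2$, needs more than $mT_*/112$ products in the worst case.

The examples are unstable periodic orbits, so the periodicity assumption of [6] holds exactly. RbS uses no transposed products, and neither does its acceleration by GMRES, so Theorem 3 applies to both. Part (b) also covers non-intrusive shadowing with random initial vectors.

On the same family, $g\cdot v^\infty$ is periodic and bounded, with bounded derivative. Hence $|S_T-S|\le c(T_*/T+\Delta)$. By Theorem 1, iteration (8) reaches any fixed accuracy with $O(T_*)$ products, for every $m$.

### 6.1. A family of flows

The state consists of a point in the plane and a pair $(x,y)\in\mathbb R^m\times\mathbb R^m$. The point rotates uniformly, with unit speed on a circle that attracts it radially at unit rate. Its phase acts as a clock, which we denote by $t$.

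Let $\varphi\ge0$ be a fixed smooth $1$-periodic function with mean $1$ that vanishes near the integers. Divide the period into $2n_0$ cells of length $d+2$, where $d$ is an integer. Cell $i$ starts at $t_i=i(d+2)$ and has three stages:

| Stage | Duration | Equations |
|---|---|---|
| Shear | $1$ | $x'=\varphi\,(B_iy+s\,b_i),\quad y'=0$ |
| Rotation | $1$ | $x'=\frac\pi2\varphi y,\quad y'=-\frac\pi2\varphi x$ |
| Stretch | $d$ | $x'=-\varphi x,\quad y'=\varphi y$ |

Fix a unit vector $e$, and set $b_{2l}=e$, $b_{2l+1}=0$ and $B_{2l+1}=-B_{2l}$. Let $J=\varphi\,b_i\cdot y$ during the shear stages, and $J=0$ otherwise. The reference orbit has $s=0$ and $x=y=0$.

The free data, including the mean Jacobian, do not depend on the $B_i$. A product with $A$ reveals at most one product with some $B_{2l}$, and a product with $A^\top$ at most one with some $B_{2l}^\top$.

Assume that
$$\|B_i\|\le3,\qquad\|B_i^{-1}\|\le\kappa,\qquad\kappa\ge2,\qquad\mu:=e^{-d}\le\frac1{16\kappa^2}.$$
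Let $(x_i,y_i)$ be the shadowing direction at $t_i$. Integration over one cell gives $x_{i+1}=\mu y_i$ and
$$\mu y_{i-1}+B_iy_i+\mu y_{i+1}=-b_i. \tag{14}$$
A Neumann series inverts (14) on bounded sequences. It gives $|y_i|\le2\kappa$, and then $|y_{2l+1}|\le4\mu\kappa^2$. Therefore
$$S=\frac1{2n_0(d+2)}\sum_{l=0}^{n_0-1}e\cdot y_{2l},\qquad|y_{2l}+B_{2l}^{-1}e|\le8\mu^2\kappa^3. \tag{15}$$

We next verify H. The homogeneous recurrence has no nonzero bounded solution, so the periodic orbit is hyperbolic. The same series on a half-line shows that forward-bounded solutions are parametrised by $x_0$. Hence exactly $m$ of the $2m$ directions in $(x,y)$ are unstable.

The $(i,j)$ block of the inverse of (14) has norm at most
$$2\kappa(2\mu\kappa)^{|i-j|}\le2\kappa\mu^{|i-j|/2}\le2\kappa e^{-|t_i-t_j|/3}.$$
For a unit impulse at a time $\tau$ in a stretch stage, continue its $x$ component forwards and its $y$ component backwards to the ends of the stage. This forces (14) at the two adjacent indices $j$, with size at most $ce^{-|t_j-\tau|}$. An impulse in another stage is first carried to the next stretch stage, at the cost of a bounded factor. Each $y_i$ contributes at most $c|y_i|e^{-|t-t_i|}$ at time $t$. Thus
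$$\|G(t,\tau)\|\le ce^{-|t-\tau|}+c\kappa\sum_{i,j}e^{-|t-t_i|}e^{-|t_i-t_j|/3}e^{-|t_j-\tau|}.$$
The triangle inequality extracts a factor $e^{-|t-\tau|/3}$ from the sum. It follows that H holds with $\lambda=1/3$ and
$$\Gamma(t)=c\Big(1+\kappa\exp\big(-\tfrac23\min_i|t-t_i|\big)\Big),\qquad\mathbb E\Gamma^\alpha\le c\,(1+\kappa^\alpha/d). \tag{16}$$
Assumption A holds because $|f|=1$ and all coefficients have bounded time derivatives.

### 6.2. Proof of Theorem 2

Take $n_0=1$. Let $L$ be the least even integer greater than $k$, and let $\varrho=1-1/\beta$ with $\beta\ge2$. Let $H_0$ be the symmetric tridiagonal $L\times L$ matrix with zero diagonal and off-diagonal entries $1,\varrho,1,\varrho,\dots,1$.

The block of $H_0$ that couples odd and even indices is the identity plus $\varrho$ times a shift. Summing its geometric series shows that:

- $H_0^{-1}$ has zero diagonal and norm at most $\beta$;
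- its first and last columns have norm at most $\sqrt\beta$;
- its $(1,L)$ entry has modulus $\varrho^{L/2-1}$.

Let $E=\operatorname{diag}(\beta^{-1/2},1,\dots,1)$. Define $H_\pm$ by adding $\pm1$ to the last diagonal entry of $EH_0E$. If $h$ is the last column of $H_0^{-1}$, the Sherman–Morrison formula gives
$$H_\pm^{-1}=E^{-1}(H_0^{-1}\mp hh^\top)E^{-1}.$$
Each of the two terms has norm at most $2\beta$. Therefore
$$\|H_\pm\|\le3,\qquad\|H_\pm^{-1}\|\le\kappa:=4\beta,\qquad(H_\pm^{-1})_{11}=\mp\beta\varrho^{L-2}.$$

Let $B_0$ act as $H_\pm$ on orthonormal vectors $o_1=e,o_2,\dots,o_L$, and as the identity on their complement. This matrix is symmetric. After the queries of round $i$ are announced, choose $o_{i+1}$ orthogonal to $o_1,\dots,o_i$ and to all queries so far. Choose any remaining vector in the same way at the end. This is possible when $m$ is large enough.

The queries of round $i$ are orthogonal to every $o_j$ with $j>i$. Their answers therefore involve only the first $i$ columns of $H_\pm$ and the vectors already chosen. Since $k<L$, the method returns the same value for both signs.

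Take $d\ge2\log(4\kappa)+2k/\beta$. We have $\varrho^{L-2}\ge4^{-k/\beta}$, so the remainder in (15) is less than half of $\beta\varrho^{L-2}$. The two values of $S$ then have opposite signs, and the error for one of them is at least
$$\frac{\beta\,4^{-k/\beta}}{4(d+2)} .$$
For (a), choose $\beta=k$ and $d=\lceil10k^\alpha\rceil$, and use (16). For (b), choose the least admissible $d$, for which $d+2\le c\beta(1+k/\beta)$. $\square$

### 6.3. Proof of Theorem 3

Take $\kappa=2$ and $d=5$. The remainder in (15) is then less than $0.003$.

(a) For each $l$, answer the queries to $B_{2l}$ with an isometry $U_l$ that maps the span of $e$ and those queries into $e^\perp$. This isometry can be extended for the first $m-2$ queries. If a further query arrives, complete $U_l$ to any orthogonal matrix and set $B_{2l}=U_l$.

Suppose at most $n_0(m-1)/2$ products are used. Then at least $n_0/2$ indices $l$ receive at most $m-2$ queries. For each such index, choose a unit vector $\xi$ orthogonal to $e$ and to its queries. Extend $U_l$ to an orthogonal matrix with $U_l\xi=e$. Both matrices
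$$B_{2l}^\pm=U_l\big(I\pm\tfrac12e\xi^\top\big)$$
agree with every answer. They and their inverses have norm at most $3/2$, and
$$e\cdot(B_{2l}^\pm)^{-1}e=\mp\tfrac12 .$$
By (15), taking all signs positive or all negative gives values of $S$ that differ by at least $(0.5-0.006)/14>1/30$. The method cannot be within $1/60$ of both.

(b) Let $B_{2l}=U_l$ be independent Haar orthogonal matrices, and condition on the random choices of the method. We may take the queries to each $U_l$ to be orthonormal. Given all answers, the $U_l$ are independent and uniform among the matrices consistent with those answers.

The component of $U_l^\top e$ along a query $x$ is the known number $e\cdot U_lx$. The component orthogonal to all queries has a symmetric conditional distribution. Any estimate of $U_l^\top e$ therefore has conditional mean-square error at least $1-\Omega_l$, where $\Omega_l=\sum_x(e\cdot U_lx)^2\le1$.

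Suppose at most $n_1$ products are used. While at most $m/2$ queries to $U_l$ have been made, the next answer is uniform on the unit sphere of a subspace of dimension at least $m/2$. It adds at most $2/m$ to $\Omega_l$ in expectation. At most $2n_1/m$ indices receive more than $m/2$ queries. Hence
$$\mathbb E\sum_l\Omega_l\le4n_1/m .$$
If $n_1\le mn_0/8$, the mean-square error averaged over $l$ is at least $1/2$. By (15), the root-mean-square error in the vectors $y_{2l}$ is at least $1/\sqrt2-0.003>1/2$. Since this holds on average over the family, it holds for some member. $\square$

## 7. Conclusions

The mean-flow resolvent leads to a convergent shadowing method when it is applied together with its adjoint. For fixed regularity constants, the number of iterations is controlled by the distribution of $\Gamma$. The resulting rates are optimal for moments of order $\alpha\in(1,2]$ and for bounded $\Gamma$. The transposed product is what removes the dependence on $m$: without it, the worst-case work grows at least linearly with $m$.

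Three limitations remain. First, $\Gamma$ may grow along a family of flows, for example when the gap around the zero exponent closes. Theorem 2 shows that the resulting cost cannot be avoided in general. Second, frequent tangencies may make $\Gamma$ non-integrable, and then we bound the output but do not prove convergence. Third, the unstable contribution to the full derivative is not computed. The results are analytical, and the practical size of the constants has not been tested numerically.

## References

[1] Q. Wang, R. Hu, P. Blonigan, Least squares shadowing sensitivity analysis of chaotic limit cycle oscillations, J. Comput. Phys. 267 (2014) 210–224.

[2] A. Ni, Q. Wang, Sensitivity analysis on chaotic dynamical systems by non-intrusive least squares shadowing (NILSS), J. Comput. Phys. 347 (2017) 56–77.

[3] P. Thakur, S. Nadarajah, A stabilized march approach to adjoint-based sensitivity analysis of chaotic flows, arXiv:2505.00838.

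[4] P. J. Blonigan, Q. Wang, Multiple shooting shadowing for sensitivity analysis of chaotic dynamical systems, J. Comput. Phys. 354 (2018) 447–475.

[5] K. Shawki, G. Papadakis, A preconditioned multiple shooting shadowing algorithm for the sensitivity analysis of chaotic systems, J. Comput. Phys. 398 (2019) 108861.

[6] K. D. Kantarakias, G. Papadakis, Sensitivity analysis of chaotic systems using a frequency-domain shadowing approach, arXiv:2204.10066.

[7] M. Chater, A. Ni, P. J. Blonigan, Q. Wang, Least squares shadowing method for sensitivity analysis of differential equations, arXiv:1509.02882.

[8] D. Lasagna, A. Sharma, J. Meyers, Periodic shadowing sensitivity analysis of chaotic systems, J. Comput. Phys. 391 (2019) 119–141.

[9] P. Thakur, S. Nadarajah, Adjoint of least squares shadowing: existence, uniqueness and coarse domain discretization, arXiv:2502.09737.

[10] D. A. Vargas, P. Blonigan, E. C. Cyr, R. D. Falgout, S. Günther, J. B. Schroder, Parallel-in-time relaxation for chaotic systems with timescale-independent convergence, arXiv:2612.06547.

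[11] H. Brakhage, On ill-posed problems and the method of conjugate gradients, in: Inverse and Ill-Posed Problems, Academic Press, 1987, pp. 165–175.

[12] C.-A. Yeh, K. Taira, Resolvent-analysis-based design of airfoil separation control, J. Fluid Mech. 867 (2019) 572–610.

[13] M. Howell, S. He, Time-spectral resolvent analysis for periodic dynamical systems, arXiv:2602.15194.

[14] J. Nordström, N. Nordin, D. Henningson, The fringe region technique and the Fourier method used in the direct numerical simulation of spatially evolving viscous flows, SIAM J. Sci. Comput. 20 (1999) 1365–1393.

[15] K.-A. Mardal, R. Winther, Preconditioning discretizations of systems of partial differential equations, Numer. Linear Algebra Appl. 18 (2011) 1–40.

[16] A. Ni, Adjoint shadowing directions in hyperbolic systems for sensitivity analysis, arXiv:1807.05568.

[17] A. S. Nemirovsky, Information-based complexity of linear operator equations, J. Complexity 8 (1992) 153–175.

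[18] M. Dereziński, E. N. Epperly, R. A. Meyer, The matrix-vector complexity of $Ax=b$, arXiv:2602.04842.

[19] D. Halikias, M. E. Hochstenbach, A. Townsend, Transpose-free linear algebra, arXiv:2606.01335.

[20] N. Chandramoorthy, Q. Wang, On the probability of finding nonphysical solutions through shadowing, J. Comput. Phys. 440 (2021) 110389.

[21] A. Ni, Approximating linear response by nonintrusive shadowing algorithms, arXiv:2003.09801.

[22] A. Ni, Y. Tong, Equivariant divergence formula for chaotic flows, arXiv:2312.12171.

[23] L. Barreira, Y. Pesin, Nonuniform Hyperbolicity, Cambridge University Press, 2007.
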